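\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ar}{ar}

\begin{document}

\title[Classification of extensions realizing affine datum]{A short proof of the classification of extensions realizing affine datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wires showed that, in an arbitrary variety, the extensions realizing fixed affine datum are classified by a second cohomology group. We give a short, self-contained proof. It rests on one observation: homomorphisms into the algebras twisted by cochains $S$ and $T$ can be added, and their sum is a homomorphism into the algebra twisted by $S+T$. The same observation describes equivalence by isomorphisms and identifies stabilizing automorphisms with derivations. We also recover the representation of extensions with abelian kernels in varieties with a weak-difference term.
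\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix a signature $\tau$ and an algebra $Q$ in that signature.

\begin{definition}
An \emph{extension} with quotient $Q$ is an algebra $E$ together with a homomorphism $\pi$ of $E$ onto $Q$. A \emph{lifting} is a set map $l: Q \to E$ with $\pi \circ l = \id$.
\end{definition}

Wires \cite{wires} introduced affine datum over $Q$ as a generalization of a module over a group, and used it to solve the following problem.

\begin{problem}
For a variety $\mathcal U$ and affine datum contained in $\mathcal U$, describe up to equivalence the extensions in $\mathcal U$ which realize the datum.
\end{problem}

The main theorem of that paper \cite[Thm 3.29]{wires} says that the equivalence classes form an abelian group isomorphic to a cohomology group $H^{2}_{\mathcal U}$, with the semidirect product as zero. No Mal'cev condition is imposed on $\mathcal U$. We reprove this in Theorem~\ref{thm:main}, together with the accompanying theorems on reconstruction, isomorphisms and automorphisms \cite[Thms 3.21, 3.31, 3.34]{wires}. The application to abelian kernels \cite[Thm 3.19]{wires} is Theorem~\ref{thm:wdt}. We take only definitions from \cite{wires}. One convention which is tacit there, and which the theorem needs, is spelled out in Remark~\ref{rem:compare}. The results of \cite{wires} on central extensions are not treated.

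In the original proof, each 2-cochain $T$ determines an algebra $A_{T}$, and each property of these algebras has its own calculation with composition trees or with classes of pairs. We replace these calculations by Lemma~\ref{lem:add}: if $\phi: E \to A_{S}$ and $\psi: E \to A_{T}$ are homomorphisms over $Q$, then so is $\phi \pm \psi : E \to A_{S \pm T}$. The lemma is read off from one linear equation, and each step of the classification is a choice of the domain $E$:
\begin{itemize}

\item A term algebra shows that the 2-cocycles are the $T$ with $A_{T} \in \mathcal U$, and that they form a group. This replaces the expansion of terms in \cite[Lem 3.18]{wires}.

\item The algebra $Q$ shows that 2-coboundaries are 2-cocycles. This replaces the induction in \cite[Lem 3.26]{wires}.

\item The kernel of $A_{T} \to Q$ shows that $A_{T}$ realizes the datum. This replaces the verification in \cite[Thm 3.21]{wires}.

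\item A given extension shows that its cohomology class is independent of the lifting. This replaces the calculation in \cite[Prop 3.23]{wires}.

\item The algebra $A_{T}$ gives all isomorphisms and automorphisms at once. This replaces the calculations in \cite[Thms 3.31, 3.34]{wires}.

\end{itemize}

The underlying ideas are old, and our contribution is this arrangement of the proof. Lemma~\ref{lem:add} is a concrete form of the Baer sum \cite{baer}, which Bourn \cite{bourn} developed for objects with a Mal'cev operation. The semidirect product $A_{0}$ is a module in the sense of Beck, and our principal realizations are his principal objects, which he classified by cotriple cohomology \cite[Sec 3]{beck}. Deducing the theorem from his would require the cotriple resolution and a comparison of its cocycles with those of \cite{wires}; we need neither. The closest elementary treatment is by Rowan \cite{rowan}, who classifies abelian extensions by factor sets but assumes congruence modularity. Our difference map $d$ corresponds to his $\chi^{-1}$, and its addition law is \cite[Lem 3.2]{rowan}. Lemma~\ref{lem:gumm} goes back to Gumm \cite{gumm} and Herrmann \cite{herrmann}. See Freese and McKenzie \cite[Ch 5]{commod} for the modular case and Willard \cite[Sec 3]{willard} for weak-difference terms, including the affine form of the operations used in Theorem~\ref{thm:wdt}. We include the standard argument so that no commutator theory is assumed.

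For the basic notions of universal algebra we refer to Bergman \cite{bergman}. Maps are applied to tuples coordinatewise, and $\approx$ denotes isomorphism.

\section{Abelian congruences with Mal'cev classes}\label{sec:2}

Let $\alpha$ be a congruence of an algebra $A$.
\begin{itemize}

\item $\alpha$ is \emph{abelian} if $p(\vec a,\vec c) = p(\vec a,\vec e)$ implies $p(\vec b,\vec c) = p(\vec b,\vec e)$ for every polynomial $p$ and all tuples $\vec a \mathrel{\alpha} \vec b$ and $\vec c \mathrel{\alpha} \vec e$.

\item $A(\alpha)$ denotes $\alpha$ regarded as a subalgebra of $A^{2}$.

\item $\Delta_{\alpha\alpha}$ is the least congruence of $A(\alpha)$ which relates $(a,a)$ to $(b,b)$ whenever $a \mathrel{\alpha} b$. We write $[a,b]$ for the $\Delta_{\alpha\alpha}$-class of $(a,b)$.

\item A ternary term $m$ is \emph{Mal'cev on the $\alpha$-classes} if $m(a,b,b) = a = m(b,b,a)$ whenever $a \mathrel{\alpha} b$. Such an $m$ is idempotent, so each class is closed under it.

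\end{itemize}

\begin{lemma}\label{lem:gumm}
Let $\alpha$ be abelian and let $m$ be Mal'cev on the $\alpha$-classes.
\begin{enumerate}

\item Each $\alpha$-class carries an abelian group in which $m(x,y,z) = x-y+z$.

\item $[a,b] = [c,e]$ if and only if $a \mathrel{\alpha} c$ and $e = m(b,a,c)$.

\item For each $\alpha$-class $C$ and $a \in C$, the set $\{[b,c] : b,c \in C\}$ is an abelian group under $x+y = m(x,[a,a],y)$, and $b \mapsto [a,b]$ is a bijection from $C$ onto it. In this group $[a,b]+[b,c] = [a,c]$.

\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a term operation and $\vec a \mathrel{\alpha} \vec b \mathrel{\alpha} \vec c$. The polynomial
\[
p(\vec x,\vec y) = m\big( f(m(\vec x,\vec b,\vec y)), f(\vec y), f(\vec c) \big)
\]
satisfies $p(\vec b,\vec b) = f(\vec c) = p(\vec b,\vec c)$. Hence $p(\vec a,\vec b) = p(\vec a,\vec c)$, which reads
\begin{equation}\label{eq:commute}
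m\big( f(\vec a),f(\vec b),f(\vec c) \big) = f\big( m(\vec a,\vec b,\vec c) \big).
\end{equation}

(1) Fix $o$ in a class $C$ and put $x+y = m(x,o,y)$, so that $o$ is neutral. By \eqref{eq:commute} with $f=m$, the map $m: C^{3} \to C$ preserves $+$. In particular $(x+x')+(z+z') = (x+z)+(x'+z')$, which makes $+$ commutative and associative. It also follows that $m(x,y,z) = x + m(o,y,o) + z$. Setting $x=y$ and $z=o$ shows that $m(o,y,o)$ is an inverse of $y$.

(2) The stated condition says that $a,b,c,e$ lie in one class and $b-a = e-c$. It therefore defines an equivalence relation containing the generators of $\Delta_{\alpha\alpha}$, and this relation is a congruence by \eqref{eq:commute}. Conversely, if $a \mathrel{\alpha} c$ then
\[
(a,b) = m\big( (a,b),(a,a),(a,a) \big) \mathrel{\Delta_{\alpha\alpha}} m\big( (a,b),(a,a),(c,c) \big) = (c,m(b,a,c)).
\]

(3) By (1) and (2), $[b,c] \mapsto c-b$ is a bijection onto $C$ which preserves $m$ and sends $[a,a]$ to zero. All the claims can be read off in $C$.
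\end{proof}

\section{Classification with affine datum}\label{sec:3}

We first recall the definitions of \cite[Sec 3]{wires}, written one fibre at a time.

\begin{definition}\label{def:datum}
\emph{Affine datum} $(Q,A^{\alpha,\tau},\ast)$ consists of the $\tau$-algebra $Q$ and the following.
\begin{itemize}

\item An algebra $\langle A,m \rangle$ and a surjection $\pi_{A}: A \to Q$ whose kernel $\alpha$ is an abelian congruence, with $m$ Mal'cev on the $\alpha$-classes. We put $M = A(\alpha)/\Delta_{\alpha\alpha}$ and define $\rho: M \to Q$ by $\rho([a,b]) = \pi_{A}(a)$. By Lemma~\ref{lem:gumm}, each fibre $M_{q} = \rho^{-1}(q)$ is an abelian group; its zero is denoted by $0_{q}$.

\item An \emph{action}: a group homomorphism $f_{j,\vec q} : M_{q_{j}} \to M_{f(\vec q)}$ for each $f \in \tau$, $\vec q \in Q^{\ar f}$ and $1 \leq j \leq \ar f$.

\end{itemize}
\end{definition}

In \cite{wires}, addition in the fibre over $\pi_{A}(u)$ is written $+_{u}$, and $f_{j,\vec q}(x)$ is written $a(f,j)(q_{1},\ldots,x,\ldots,q_{n})$, or $f^{\Delta}(x)$ when $f$ is unary. The datum is fixed for the rest of this section.

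The groups of cochains are
\[
C^{1} = \prod_{q \in Q} M_{q} \qquad \text{and} \qquad C^{2} = \prod_{f \in \tau} \ \prod_{\vec q \in Q^{\ar f}} M_{f(\vec q)} .
\]
For $T \in C^{2}$, the algebra $A_{T}$ has universe $M$ and operations
\begin{equation}\label{eq:AT}
f^{A_{T}}(\vec x) = \sum_{j} f_{j,\vec q}(x_{j}) + T_{f}(\vec q), \qquad \vec q = \rho(\vec x).
\end{equation}
For nullary $f$ the sum is empty. Each $\rho: A_{T} \to Q$ is an extension, and $A_{0}$ is the \emph{semidirect product}. Define a group homomorphism $\partial : C^{1} \to C^{2}$ by
\[
(\partial h)_{f}(\vec q) = \sum_{j} f_{j,\vec q}(h(q_{j})) - h(f(\vec q)).
\]
The \emph{derivations} are the elements of $Z^{1} = \ker \partial$, and the \emph{2-coboundaries} are the elements of $B^{2} = \im \partial$.

\begin{definition}\label{def:cocycle}
Let $T \in C^{2}$, $\vec x \in M^{k}$ and $\vec q = \rho(\vec x)$. For terms in the variables $v_{1},\ldots,v_{k}$, set $v_{j}^{\ast}(\vec x) = x_{j}$ and $v_{j}^{\partial,T}(\vec q) = 0_{q_{j}}$. If $t = f(t_{1},\ldots,t_{n})$ and $p_{j} = t_{j}^{Q}(\vec q)$, set
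\[
t^{\ast}(\vec x) = \sum_{j} f_{j,\vec p}\big( t_{j}^{\ast}(\vec x) \big), \qquad
t^{\partial,T}(\vec q) = \sum_{j} f_{j,\vec p}\big( t_{j}^{\partial,T}(\vec q) \big) + T_{f}(\vec p).
\]
A variety $\mathcal U$ \emph{contains} the datum if $s^{\ast} = t^{\ast}$ for every identity $s=t$ of $\mathcal U$. The set $Z^{2}_{\mathcal U}$ of \emph{2-cocycles compatible with} $\mathcal U$ consists of those $T$ with $s^{\partial,T} = t^{\partial,T}$ for every such identity.
\end{definition}

In \cite[Defs 3.13, 3.17]{wires} these sums are multiplied out: $t^{\ast}$ has a summand for each occurrence of a variable in $t$, and $t^{\partial,T}$ has one for each occurrence of an operation symbol. Left as they are, the recursions are those which evaluate a term by \eqref{eq:AT}, so
\begin{equation}\label{eq:meaning}
t^{\ast} = t^{A_{0}} \qquad \text{and} \qquad t^{\partial,T}(\vec q) = t^{A_{T}}(0_{q_{1}},\ldots,0_{q_{k}}).
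\end{equation}
Thus $\mathcal U$ contains the datum exactly when $A_{0} \in \mathcal U$, and then also $Q \in \mathcal U$.

Given a homomorphism $\pi: E \to Q$, call a map $\phi: E \to M$ a map \emph{over} $Q$ if $\rho \circ \phi = \pi$. Such maps can be added and subtracted pointwise.

\begin{lemma}\label{lem:add}
Let $\pi: E \to Q$ be a homomorphism, and let $\phi: E \to A_{S}$ and $\psi: E \to A_{T}$ be homomorphisms over $Q$.
\begin{enumerate}

\item $\phi \pm \psi : E \to A_{S \pm T}$ is a homomorphism over $Q$.

\item If $\pi$ is onto and $\phi = \psi$ as maps, then $S=T$.

\item Every $h \in C^{1}$ is a homomorphism $Q \to A_{-\partial h}$ over $Q$.

\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:AT}, a map $\phi$ over $Q$ is a homomorphism into $A_{S}$ exactly when
\[
\phi(f(\vec e)) - \sum_{j} f_{j,\pi(\vec e)}(\phi(e_{j})) = S_{f}(\pi(\vec e)) \qquad (f \in \tau, \ \vec e \in E^{\ar f}).
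\]
The left side is additive in $\phi$. It determines $S$ when $\pi$ is onto. For $\pi = \id_{Q}$ and $\phi = h$ it equals $-(\partial h)_{f}(\vec e)$.
\end{proof}

\begin{proposition}\label{prop:cocycle}
Let $\mathcal U$ contain the datum. The following are equivalent for $T \in C^{2}$:
\begin{enumerate}

\item $T \in Z^{2}_{\mathcal U}$;

\item $A_{T} \in \mathcal U$;

\item some extension $E \in \mathcal U$ has a homomorphism over $Q$ into $A_{T}$.

\end{enumerate}
Moreover, $Z^{2}_{\mathcal U}$ is a subgroup of $C^{2}$ containing $B^{2}$.
\end{proposition}
\begin{proof}
Suppose $\rho(\vec x) = \rho(\vec y) = \vec q$. Evaluation at $\vec x$ in $A_{S}$ and evaluation at $\vec y$ in $A_{T}$ are homomorphisms from the term algebra, both lying over evaluation at $\vec q$. By Lemma~\ref{lem:add}(1) their sum is a homomorphism, so it is evaluation at $\vec x + \vec y$:
\begin{equation}\label{eq:terms}
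t^{A_{S+T}}(\vec x + \vec y) = t^{A_{S}}(\vec x) + t^{A_{T}}(\vec y).
\end{equation}
Take $S=0$. Since $A_{0} \in \mathcal U$, an identity of $\mathcal U$ which holds in $A_{T}$ at one tuple over $\vec q$ holds at every tuple over $\vec q$. Under (1) it holds at the zero tuple, by \eqref{eq:meaning}. Under (3) it holds at the image of any tuple of $E$ over $\vec q$. So each of (1) and (3) implies (2). Conversely, (2) gives (1) by \eqref{eq:meaning}, and gives (3) with $E = A_{T}$.

At zero tuples, \eqref{eq:terms} says that $t^{\partial,T}$ is additive in $T$, so $Z^{2}_{\mathcal U}$ is a subgroup. By Lemma~\ref{lem:add}(3), every 2-coboundary satisfies (3) with $E=Q$.
\end{proof}

The \emph{second cohomology group} of the datum is $H^{2}_{\mathcal U} = Z^{2}_{\mathcal U}/B^{2}$.

\begin{definition}\label{def:real}
A \emph{realization} of the datum is an extension $\pi: E \to Q$, with kernel $\beta$, together with elements $d(a,b) \in M_{\pi(a)}$ for $(a,b) \in \beta$ such that
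\begin{enumerate}

\item[(a)] $d(a,b) + d(b,c) = d(a,c)$;

\item[(b)] $d: E(\beta) \to A_{0}$ is a homomorphism.

\end{enumerate}
It is \emph{principal} if each $d(a,\cdot)$ is a bijection from $a/\beta$ onto $M_{\pi(a)}$. An isomorphism between realizations is \emph{stabilizing} if it preserves $\pi$ and $d$. The cochain \emph{associated} to a lifting $l$ is
\[
T^{l}_{f}(\vec q) = d\big( l(f(\vec q)), f(l(\vec q)) \big).
\]
Two realizations are \emph{equivalent} if they have associated cochains which differ by a 2-coboundary.
\end{definition}

\begin{remark}\label{rem:compare}
In \cite[Def 3.11]{wires}, an extension realizes the datum through a bijection $i: E(\beta)/\Delta_{\beta\beta} \to M$ which turns $f$, with classes of diagonal pairs in all arguments but the $j$-th, into $f_{j,\vec q}$. The proofs there treat $i$ as a fixed identification which respects the fibres and their addition. In other words, $d(a,b) := i([a,b])$ is part of the structure, lies in $M_{\pi(a)}$ and satisfies (a). We keep this convention; Example~\ref{ex:groups} shows that it cannot be dropped.

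Condition (b) then follows. Pass from $\vec a$ to $\vec b$ one coordinate at a time. The values of $f$ before and after the $j$-th step have difference $f_{j,\vec q}(d(a_{j},b_{j}))$, and by (a) these add up to $d(f(\vec a),f(\vec b))$. So an extension realizing the datum in the sense of \cite{wires} is a realization, with the same associated cochains. Corollary~\ref{cor:standard} gives the converse up to equivalence.
\end{remark}

\begin{theorem}[Wires]\label{thm:main}
Let $(Q,A^{\alpha,\tau},\ast)$ be affine datum and let $\mathcal U$ be any variety containing it.
\begin{enumerate}

\item Each $A_{T}$, with $d(x,y) = y-x$, is a principal realization with associated cochain $T$. It belongs to $\mathcal U$ if and only if $T \in Z^{2}_{\mathcal U}$.

\item The map $[E] \mapsto T^{l} + B^{2}$ is a bijection from the equivalence classes of realizations in $\mathcal U$ onto $H^{2}_{\mathcal U}$. Hence $[A_{S}] + [A_{T}] := [A_{S+T}]$ makes these classes an abelian group isomorphic to $H^{2}_{\mathcal U}$, with zero $[A_{0}]$.

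\item A principal realization has a stabilizing isomorphism onto $A_{T^{l}}$ for every lifting $l$. Two principal realizations are equivalent if and only if there is a stabilizing isomorphism between them.

\item The stabilizing automorphisms of a principal realization form a group isomorphic to $Z^{1}$.

\end{enumerate}
\end{theorem}
\begin{proof}
(1) The map $d$ is the difference of the two projections $A_{T}(\ker \rho) \to A_{T}$, so it is a homomorphism into $A_{0}$ by Lemma~\ref{lem:add}(1). Condition (a) and principality are clear. The lifting $q \mapsto 0_{q}$ has associated cochain $T$ by \eqref{eq:AT}. The last claim is Proposition~\ref{prop:cocycle}.

(2) Let $E$ be a realization with a lifting $l$, and define $\phi_{l}(e) = d(l(\pi(e)),e)$. For $\vec q = \pi(\vec e)$, conditions (a) and (b) give
\begin{align*}
\phi_{l}(f(\vec e)) &= d\big( l(f(\vec q)), f(l(\vec q)) \big) + d\big( f(l(\vec q)), f(\vec e) \big) \\
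&= T^{l}_{f}(\vec q) + f^{A_{0}}(\phi_{l}(\vec e)).
\end{align*}
So $\phi_{l}: E \to A_{T^{l}}$ is a homomorphism over $Q$. If $E \in \mathcal U$, then $T^{l} \in Z^{2}_{\mathcal U}$ by Proposition~\ref{prop:cocycle}.

For a second lifting $l'$, put $h(q) = d(l(q),l'(q))$. Then $\phi_{l} = h \circ \pi + \phi_{l'}$ by (a), so $T^{l} = T^{l'} - \partial h$ by Lemma~\ref{lem:add}. The coset $T^{l} + B^{2}$ therefore depends only on the realization, and two realizations are equivalent exactly when their cosets agree. Every coset in $H^{2}_{\mathcal U}$ occurs by (1).

(3) and (4). By (a) we have $d(a,b) = \phi_{l}(b) - \phi_{l}(a)$. If $E$ is principal, then $\phi_{l}$ is bijective, and so it is a stabilizing isomorphism. It remains to compare the algebras $A_{T}$. The maps $M \to M$ which preserve $\rho$ and differences are the translations $\id + h \circ \rho$ with $h \in C^{1}$. They form a group isomorphic to $C^{1}$. By Lemma~\ref{lem:add}, such a translation is a homomorphism $A_{T} \to A_{S}$ if and only if $S = T - \partial h$. This proves (3), and the case $S=T$ proves (4).
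\end{proof}

The extensions in \cite{wires} are ultimately placed on the set $A$ itself. Call a realization \emph{standard} if its universe is $A$, its projection is $\pi_{A}$, and $d(a,b) = [a,b]$. Here, as in \cite[Rem 3.10]{wires}, $\Delta_{\alpha\alpha}$ is computed from $m$. A standard realization is principal by Lemma~\ref{lem:gumm}(3). By (b), $\Delta_{\alpha\alpha} = \ker d$ is compatible with its operations and the quotient is $A_{0}$. So it satisfies \cite[Def 3.11]{wires} with $i = \id$.

\begin{corollary}\label{cor:standard}
Every equivalence class of realizations in $\mathcal U$ contains a standard one. Hence Theorem~\ref{thm:main}(2) also holds for the extensions realizing the datum in the sense of \cite{wires}. An isomorphism $\gamma$ of standard realizations is stabilizing if and only if $\pi_{A} \circ \gamma = \pi_{A}$ and $\gamma(b) = m(\gamma(a),a,b)$ for all $(a,b) \in \alpha$.
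\end{corollary}
\begin{proof}
Choose a lifting $l$ of $\pi_{A}$, and transport $A_{T}$ to $A$ along the bijection $b \mapsto [l(\pi_{A}(b)),b]$. By Lemma~\ref{lem:gumm}(3), the difference map becomes $d(a,b) = [a,b]$. Together with Remark~\ref{rem:compare}, this proves the first two claims. If $\gamma$ preserves $\pi_{A}$, then by Lemma~\ref{lem:gumm} both $[\gamma(a),\gamma(b)] = [a,b]$ and $\gamma(b) = m(\gamma(a),a,b)$ say that $\gamma(b) - \gamma(a) = b-a$.
\end{proof}

These two conditions on $\gamma$ are the ones in \cite[Thm 3.31]{wires}.

\begin{example}\label{ex:groups}
Let $E$ be a group with an abelian normal subgroup $K$, and let $Q = E/K$. Each fibre of $M$ is a copy of $K$, with $A_{0} = K \rtimes Q$ and $d(a,b) = ba^{-1}$. The cochain associated to multiplication is the factor set $T(p,q) = l(p)l(q)l(pq)^{-1}$. Associativity at a zero tuple is the usual identity
\[
T(p,q) + T(pq,r) = p \cdot T(q,r) + T(p,qr).
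\]

The convention in Remark~\ref{rem:compare} is already needed here. For $\mathbb Z_{9} \to \mathbb Z_{3}$, the identifications $i$ and $-i$ give the two different nonzero classes of $H^{2} \approx \mathbb Z_{3}$, so $i$ must be fixed. For the second projection $\mathbb Z_{5} \times \mathbb Z_{5} \to \mathbb Z_{5}$, take $l(1) = (1,1)$ and $l(q) = (0,q)$ otherwise. The displayed identity at $(p,q,r) = (1,1,2)$ reads $2+0 = 1+1$. Cubing in each fibre is a bijection which commutes with the action, and it turns this into the false equation $3+0 = 1+1$. So a non-additive $i$ need not produce a 2-cocycle.
\end{example}

\section{Varieties with a weak-difference term}\label{sec:4}

The only property of a weak-difference term that we use is part of its definition: in every algebra of the variety, it is Mal'cev on the classes of each abelian congruence.

\begin{theorem}[Wires]\label{thm:wdt}
Let $\mathcal V$ have a weak-difference term $m$, and let $\pi: A \to Q$ be an extension with $A \in \mathcal V$ and kernel $\alpha$. If $\alpha$ is abelian, then $A$ is a standard realization of affine datum contained in $\mathcal V$, and $A \approx A_{T}$ for some $T \in Z^{2}_{\mathcal V}$. Conversely, in any variety, a principal realization of affine datum has an abelian kernel.
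\end{theorem}
\begin{proof}
Lemma~\ref{lem:gumm} applies both to $A$ and to its reduct $\langle A,m \rangle$, and by part (2) they have the same $\Delta_{\alpha\alpha}$. So $M = A(\alpha)/\Delta_{\alpha\alpha}$ is a $\tau$-algebra in $\mathcal V$. Given tuples $\vec x, \vec y$ over $\vec q$, use part (3) to write $x_{j} = [a_{j},b_{j}]$ and $y_{j} = [b_{j},c_{j}]$. Then
\[
f^{M}(\vec x + \vec y) = [f(\vec a),f(\vec c)] = [f(\vec a),f(\vec b)] + [f(\vec b),f(\vec c)] = f^{M}(\vec x) + f^{M}(\vec y).
\]
Thus $f^{M}$ restricts to a group homomorphism $\prod_{j} M_{q_{j}} \to M_{f(\vec q)}$. Taking its components as the maps $f_{j,\vec q}$ gives affine datum with $A_{0} = M \in \mathcal V$. The quotient map $d: A(\alpha) \to M$ makes $A$ a standard realization, and Theorem~\ref{thm:main} gives $A \approx A_{T}$ with $T \in Z^{2}_{\mathcal V}$.

For the converse it suffices to consider $A_{T}$. If $\rho(\vec a) = \rho(\vec b)$ and $\rho(\vec c) = \rho(\vec e)$, then \eqref{eq:terms} gives, for every term $t$,
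\[
t^{A_{T}}(\vec a,\vec c) - t^{A_{T}}(\vec a,\vec e) = t^{A_{0}}(\vec 0,\vec c - \vec e) = t^{A_{T}}(\vec b,\vec c) - t^{A_{T}}(\vec b,\vec e),
\]
where $\vec 0$ is the zero tuple over $\rho(\vec a)$. The constants of a polynomial may be included in both $\vec a$ and $\vec b$, so $\ker \rho$ is abelian.
\end{proof}

\begin{remark}
The action in Theorem~\ref{thm:wdt} is also compatible with $\mathcal V$ in the sense of \cite[Def 3.2]{wires}, where terms are evaluated at mixed tuples from $Q \cup M$. Indeed, replacing each $q \in Q$ by $0_{q}$ turns such an evaluation into an evaluation in $A_{0} \in \mathcal V$.
\end{remark}

\end{document}
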